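\documentclass[a4paper,english,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,stmaryrd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{ques}[subsection]{Question}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\newcommand{\arc}{\mathscr{L}_{\infty}}
\newcommand{\mds}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
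\newcommand{\cD}{\mathcal{D}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\db}[1]{\llbracket #1\rrbracket}
\newcommand{\wh}{\widehat}

\title[Nash sets and theta functions]{Nash sets, formal neighborhoods of arcs and theta functions: a comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E18, 14B20, 14J33, 13F60}
\keywords{Arc schemes, generalized Nash problem, formal neighborhoods, log Calabi--Yau varieties, theta functions}

\begin{document}

\begin{abstract}
We solve the generalized Nash problem for the log canonical places of a large class of affine log Calabi--Yau varieties, which includes toric varieties and the big cells of Grassmannians. One Nash set lies in another exactly when the theta function of the first occurs in a multiple of the theta function of the second. The components of the formal neighborhood at the generic point of a Nash set are likewise described by products of theta functions. Both results follow from a comparison theorem: the structure constants of the mirror algebra are multiplicities in formal neighborhoods of arcs.
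\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
For toric valuations, addition in a semigroup decides which Nash sets contain which, and it describes the components of the formal neighborhoods at their generic points. This article extends both descriptions to log Calabi--Yau varieties. The role of addition is taken over by the multiplication of the theta functions of mirror symmetry.

\subsection{}
A divisorial valuation $v$ on a variety $V$ defines an irreducible closed subset $\mds_v$ of the arc scheme $\arc(V)$, its Nash set. The Nash problem \cite{Nash} asks for the maximal Nash sets above the singular locus. It is solved for complex surfaces \cite{FPP}, and terminal valuations give maximal sets in every dimension \cite{dFD}.

The \emph{generalized Nash problem} asks for all inclusions $\mds_v\subset\mds_w$, and is nontrivial even for smooth $V$. The inequality $v\ge w$ on regular functions is necessary, but Ishii showed that it is not sufficient \cite{ELM,Ish08}; see also \cite{FPPP}. Complete answers were found for toric valuations \cite{Ish04} and for invariant valuations on determinantal varieties \cite{Doc}. In both cases the Nash sets are closures of orbits of the arc group of an algebraic group. Docampo and Nigro \cite{DN} posed the problem for the Schubert valuations on a Grassmannian. They gave necessary conditions and sufficient conditions, and settled the case of $G(2,4)$.

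\subsection{}
Let $\eta_v$ be the generic point of $\mds_v$. The completed local ring $\wh\cO_v$ of $\arc(V)$ at $\eta_v$ is noetherian \cite{Reg06}, and Mourtada and Reguera computed its embedding dimension \cite{MR}. It is closely related to the finite formal models of rational arcs discovered by Grinberg, Kazhdan and Drinfeld \cite{GK,Dri}. This relation was established for toric valuations by Bourqui, Mor\'an Ca\~n\'on and Sebag \cite{BMCS}; Chiu \cite{Chiu} then extended Drinfeld's construction to arbitrary residue fields.

For toric $v$, the irreducible components of $\Spec\wh\cO_v$ correspond to the decompositions of $v$ into indecomposable elements of the semigroup. The dimension of a component is the length of the decomposition. This is proved in \cite{BMCS}, building on \cite{BS}, and independently in \cite{Reg23}.

\subsection{}\label{ss:setting}
We work over an algebraically closed field $k$ of characteristic zero. Let $V$ be an affine variety and $g$ a nonzero regular function such that $U=\{g\ne0\}$ is smooth. Let $\theta$ be a nowhere vanishing form of top degree on $U$. We make two assumptions.
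\begin{itemize}
\item[(T)] $U$ contains an open torus $T$ on which $\theta$ is an invariant form.
\item[(R)] There is a resolution $Y\to V$, an isomorphism over $U$, such that $\theta$ has a pole along every component of $\dv_Y(g)$.
\end{itemize}
The torus is not required to act on $V$. Condition (R) holds for toric varieties, and for smooth $V$ as soon as $\{g=0\}$ is the polar divisor of $\theta$.

The cocharacter lattice of $T$ is a set $\Sk(U)$ of valuations, namely the log canonical places of $\theta$ and the trivial valuation. Let $\Lambda\subset\Sk(U)$ consist of those which have a center on $V$. The \emph{mirror algebra} $\cM(U)$, conjectured by Gross, Hacking and Keel \cite{GHK} and constructed by Keel and Yu \cite{KY} (see also \cite{GS}), is a commutative ring with a $\Z$-basis $(\vartheta_v)_{v\in\Sk(U)}$ of \emph{theta functions}. We say that $\vartheta_v$ \emph{occurs} in an element if its coefficient is nonzero. The \emph{potential} is $W=\sum_E\vartheta_{\ord_E}$, where $E$ runs over the components of $\dv_Y(g)$.

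\begin{thm}\label{thm:nash}
For $v,w\in\Lambda\setminus\{0\}$ the following are equivalent.
\begin{enumerate}
\item[(i)] One has $\mds_v\subset\mds_w$.
\item[(ii)] $\vartheta_v$ occurs in $\vartheta_w\vartheta_u$ for some $u\in\Lambda$.
\item[(iii)] $\vartheta_v$ occurs in $\vartheta_wW^m$ for some $m\ge0$.
\end{enumerate}
\end{thm}

Call $w\in\Lambda\setminus\{0\}$ \emph{indecomposable} if $\vartheta_w$ occurs in no product $\vartheta_u\vartheta_{u'}$ with $u,u'\in\Lambda\setminus\{0\}$. Along an irreducible component of $\Spec\wh\cO_v$, the general deformation of $\eta_v$ leaves $U$ at finitely many values of the arc parameter, and it defines a valuation at each of them. We call this multiset of valuations the \emph{type} of the component.

\begin{thm}\label{thm:formal}
Let $v\in\Lambda\setminus\{0\}$. A multiset $\{w_1,\dots,w_r\}$ is the type of an irreducible component of $\Spec\wh\cO_v$ if and only if the $w_i$ are indecomposable elements of $\Lambda$ and $\vartheta_v$ occurs in $\vartheta_{w_1}\cdots\vartheta_{w_r}$. The components of this type have dimension $r$, and their number is at most the coefficient of $\vartheta_v$ in that product.
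\end{thm}

If $V$ is toric and $U=T$, then $\vartheta_v\vartheta_w=\vartheta_{v+w}$, and one recovers the toric results recalled above. For cluster varieties, Keel and Yu identify $\cM(U)$ with the algebra of \cite{GHKK}, whose structure constants are counts of broken lines; the two theorems are then combinatorial. Theorem \ref{thm:nash} also applies to the problem of Docampo and Nigro, for every Grassmannian (\S\ref{ss:grass}).

\subsection{}
Both statements are consequences of theorem \ref{thm:comparison}, which identifies each structure constant with a multiplicity in a formal neighborhood. The proof has three steps.
\begin{enumerate}
\item We let the zeros of Drinfeld's auxiliary polynomial move along the line. This gives schemes of finite type in which arcs placed at several points can collide (section \ref{sec:discs}).
\item The multiplicities of such collisions define an associative product on the free group with basis $\Lambda$. We prove both theorems for this product, without using (T) (section \ref{sec:algebra}).
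\item We show that certain of these multiplicities count rational curves in $U$. The mirror algebra is determined by these counts, so the two products agree (section \ref{sec:comparison}).
\end{enumerate}

The finite models are Drinfeld's, and they have been used in families in \cite{Ngo,Chiu}. Factorization of loop spaces goes back to Beilinson and Drinfeld; see \cite{KV}. Multiplying cycles by letting points collide is the idea behind the fusion product of Mirkovi\'c--Vilonen cycles \cite{MV,BKK}. The triviality of the logarithmic tangent bundle along a general rational curve, used in the third step, is also basic in \cite{KY}.

\subsection{}
Our results concern the valuations in $\Lambda$; we do not describe the inclusions between arbitrary Nash sets. Within $\Lambda$, theorem \ref{thm:nash} turns the following question into one about theta functions.

\begin{ques}
Let $v,w\in\Lambda$ satisfy $v\ge w$ on $\cO(V)$. Is the supremum of the ratios $a/b$ with $\mds_{bv}\subset\mds_{aw}$ at least $1$?
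\end{ques}

\section{General conventions and notation}

\subsection{}
Varieties are integral. The letter $K$ denotes an algebraically closed extension of $k$, which we enlarge when necessary. A divisorial valuation is a valuation $v=m\ord_E$, where $m\ge1$ and $E$ is a prime divisor on a smooth birational model. We often identify $E$ with $\ord_E$. For a rational form $\theta$ of top degree we set $A_\theta(v)=m(1+\ord_E\theta)$. This number is unchanged by generically finite extensions, provided $\theta$ is pulled back and $v$ is extended without rescaling \cite[proof of Proposition 5.20]{KM}.

\subsection{}\label{ss:lech}
We write $e(a;R)$ for the multiplicity of a noetherian local ring $R$ with respect to a system of parameters $a$. Let $R$ be a local domain essentially of finite type over a field, with a system of parameters split into two lists $a$ and $b$. The associativity formula \cite{Lech} reads
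\begin{equation}\label{eq:lech}
e(a,b;R)=\sum_{\mathfrak p}e(a;R_{\mathfrak p})\,e(b;R/\mathfrak p),
\end{equation}
where $\mathfrak p$ runs over the minimal primes of the ideal $(a)$.

\section{Recollection on arc schemes and mirror algebras}

\subsection{}\label{ss:arcs}
An arc $\alpha\in V(K\db t)$ defines a semivaluation $\ord_\alpha$. Let $v$ be a divisorial valuation with a center on $V$. The Nash set $\mds_v$ is the closure of $\{\alpha:\ord_\alpha=v\}$. We use the following facts.
\begin{itemize}
\item[(N1)] Let $Y\to V$ be birational with $Y$ smooth. Suppose that $v$ is monomial, with positive integral weights $m_i$, along a stratum of a simple normal crossing divisor $\sum E_i$. The arcs through the open stratum having contact order $m_i$ with each $E_i$ form an irreducible set, whose generic point maps to $\eta_v$ \cite{ELM,Ish08}.
\item[(N2)] If $V=\Aff^n$, then $\mds_v$ is the inverse image of a closed subset of codimension $A_{dx}(v)$ in a jet scheme \cite{ELM}.
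\item[(N3)] If $\mds_v\subset\mds_w$, then $\eta_w$ and $\eta_v$ are joined by a finite chain of specializations, each realized by a $K\db s$-point of $\arc(V)$.
\end{itemize}
Here is the justification of (N3). Every generization of $\eta_v$ is a stable point \cite[Proposition 3.7]{Reg09}. The local ring at a stable point has finite dimension and a finitely generated maximal ideal \cite[Theorem D]{CdFD}. So we may refine $\eta_w\rightsquigarrow\eta_v$ into finitely many immediate specializations. Each of them gives a one-dimensional local domain with finitely generated maximal ideal. Its completion is noetherian, and is not artinian by Nakayama's lemma, so it has a local morphism to $K\db s$ which does not kill the maximal ideal. This is Reguera's curve selection lemma \cite{Reg06}.

A $K\db s$-point of $\arc(V)$ is a morphism $\Spec K\db{s,t}\to V$. It is called a \emph{wedge}, and its restriction to $s=0$ is its \emph{special arc}.

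\subsection{}\label{ss:model}
A \emph{log Calabi--Yau model} is a triple $(V,g,\theta)$ as in \S\ref{ss:setting}, in which (T) and (R) are replaced by the following condition: $A_\theta(v)\ge0$ for every divisorial $v$ with a center on $V$. This is implied by (T).

We let $\Lambda^*$ be the set of those $v$ for which $A_\theta(v)=0$, and we put $\Lambda=\Lambda^*\cup\{0\}$. On a log resolution, the elements of $\Lambda^*$ are the monomial valuations in the polar divisors of $\theta$, and $g$ vanishes along all these divisors. Hence $v(g)>0$ on $\Lambda^*$, and there are only finitely many $v\in\Lambda^*$ with a given value of $v(g)$.

\subsection{}\label{ss:KY}
Assume (T), and fix a smooth projective compactification $\overline U$ of $U$ with simple normal crossing boundary. Let $r\ge2$, let $\bw\in\Sk(U)^r$, and let $\beta$ be a curve class on $\overline U$. Let $(a_1,\dots,a_r,y)$ be a geometric generic point of $\Aff^r\times U$. We denote by $\nu(\bw;\beta)$ the number of morphisms
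\[
F\colon\PP^1\setminus\{a_1,\dots,a_r\}\to U,\qquad F(\infty)=y,
\]
which have class $\beta$ in $\overline U$ and contact $w_i$ at each $a_i$. Contact $0$ means that $F$ extends to $a_i$ with values in $U$. Contact $m\ord_E$ means that, on a toroidal blow-up of $\overline U$ carrying $E$, the curve meets $E$ at $a_i$ with order $m$, away from the other boundary components.

Let $R$ be the monoid ring of effective curve classes on $\overline U$, with monomials $z^\beta$.

\begin{thm}[{Keel--Yu \cite[Theorem 1.2]{KY}}]\label{thm:KY}
The free $R$-module with basis $(\vartheta_v)_{v\in\Sk(U)}$ has a commutative and associative $R$-algebra structure with unit $\vartheta_0$, such that the coefficient of $\vartheta_0$ in $\vartheta_{w_1}\cdots\vartheta_{w_r}$ is $\sum_\beta\nu(\bw;\beta)z^\beta$. If the coefficient of $\vartheta_0$ in $ab$ vanishes for every $b$, then $a=0$.
\end{thm}

The ring $\cM(U)$ is obtained by setting all the $z^\beta$ equal to $1$.

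\section{Technical machinery for computing formal neighborhoods}\label{sec:discs}

\subsection{}
Let $V$ be an affine variety of dimension $n$. A nonzero $h\in\cO(V)$ is \emph{admissible} if there are a closed embedding $V\subset\Aff^n\times\Aff^l$, with coordinates $(x,y)$, and polynomials $p=(p_1,\dots,p_l)$ vanishing on $V$, with the following two properties. The function $h$ is the restriction of $J=\det\partial_yp$, and $V$ coincides with the scheme $\{p=0\}$ on $\{J\ne0\}$.

Generic smoothness provides $p$ and a polynomial $h'$ such that $Jh'$ is nonzero on $V$ and $V=\{p=0\}$ on $\{Jh'\ne0\}$. Adding a variable $y_{l+1}$ and the equation $h'y_{l+1}=0$ replaces $J$ by $Jh'$. Thus admissible functions exist. The same device shows that their nonzero multiples are admissible. If $V$ is a cone, all these data can be taken homogeneous, with any $n$ algebraically independent linear forms as $x$.

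We fix an admissible $h$. Let $A$ be a $k$-algebra, $q\in A[t]$ a monic polynomial of degree $d$, and $B=\varprojlim_jA[t]/(q^j)$. Note that $q$ is not a zero divisor in $B$. A \emph{disc} of degree $d$ over $A$ is a pair $(q,\alpha)$ with
\[
\alpha\in V(B),\qquad h(\alpha)\in qB^\times.
\]
We denote the functor of discs of degree $d$ by $\cZ_d$. The next statement is Drinfeld's construction \cite{Dri}.

\begin{proposition}\label{prop:model}
Let $d\ge1$ and $N\ge2$. Write
\[
x=\bar x+q^{N+1}\xi,\qquad y=\bar y+q^N\upsilon,
\]
where $\bar x$ and $\bar y$ are the remainders of the Euclidean divisions. There is a $k$-scheme $Z_{d,N}$ of finite type such that $(q,\alpha)\mapsto((q,\bar x,\bar y),\xi)$ is an isomorphism $\cZ_d\cong Z_{d,N}\times\Aff^{\N}$. In particular $Z_{d,N+1}\cong Z_{d,N}\times\Aff^{nd}$.
\end{proposition}

\begin{proof}
Since $h(\alpha)$ is not a zero divisor, we may replace $V$ by $\{p=0\}$ in the definition of a disc. Put $C=\partial_yp(x,\bar y)$. As $N\ge2$, the condition on $h$ is equivalent to $\det C=qu$ with $u\in B^\times$, and it depends only on $(q,\bar x,\bar y)$. Multiplication by the adjugate matrix $\adj C$ is then injective. By Taylor's formula, $p(x,y)=0$ is equivalent to
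\[
(\adj C)\,p(x,\bar y)+q^{N+1}u\,\upsilon+q^{2N}H(\upsilon)=0,
\]
where $H$ is a polynomial map with coefficients in $B$. Since $2N\ge N+2$, this equation has a solution $\upsilon$ if and only if its first term is divisible by $q^{N+1}$. The solution is then unique, by successive approximation. The divisibility condition depends only on $(q,\bar x,\bar y)$. Together with the condition on $h$, it defines $Z_{d,N}$. Finally, $\xi\in B^n$ is arbitrary, and its $q$-adic expansion identifies $B^n$ with $\Aff^\N(A)$.
\end{proof}

\subsection{}\label{ss:props}
The schemes $\cZ_d$ have four basic properties.

(a) \emph{Arcs.} The fiber of $\cZ_d$ over $q=t^d$ is the locally closed subscheme $\{\ord h=d\}$ of $\arc(V)$. At a point of this fiber, $\cZ_d$ and $\arc(V)$ have the same completed local ring. Indeed, let $A$ be local with nilpotent maximal ideal $\mathfrak m$. If $q\equiv t^d$ modulo $\mathfrak m$, then $B=A\db t$, and $q$ is determined by $\alpha$ through Weierstrass preparation. So the two local rings have the same local morphisms to such rings $A$.

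(b) \emph{Translations.} The additive group acts on $\cZ_d$ and on $Z_{d,N}$ by translating $t$.

(c) \emph{Factorization.} Let $d=\sum d_j$. On the open subset of $\prod\cZ_{d_j}$ where the $q_j$ are pairwise coprime, the Chinese remainder theorem defines a morphism to $\cZ_d$. It is a base change of the multiplication of coprime monic polynomials, hence it is \'etale. The same holds for the $Z_{d,N}$. In particular, a disc over $K$ amounts to a finite set of points of $K$, the roots of $q$, with an arc attached to each.

(d) \emph{Wedges.} By Weierstrass preparation, a wedge whose special arc satisfies $\ord h=d$ is the same thing as a $K\db s$-point of $\cZ_d$ with $q\equiv t^d$ modulo $s$.

\subsection{}
A \emph{cylinder} in $\cZ_d$ is the inverse image $M$ of a closed subset $M_N$ of some $Z_{d,N}$. We give it its reduced structure.

Let $M$ be an irreducible cylinder and $\zeta\in M$. There is a $K\db s$-point of $M$ which sends the closed point to $\zeta$ and the generic point to the generic point of $M$. To see this, choose such a point of $M_N$ and put $\xi=\xi(\zeta)+s\xi'$, where the coefficients of $\xi'$ are new indeterminates.

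If the closure of $\zeta$ is itself a cylinder, then $\cO_{M,\zeta}$ is a localization of a base change of $M_N$ to a purely transcendental extension of $k$. It is therefore essentially of finite type over a field.

Let $f$ be a unit on $\{h\ne0\}$. Its \emph{degree} on a disc is the sum of its orders at the roots of $q$. The degree is locally constant on $\cZ_d$. Indeed, write $f=f'/h^j$ and $f^{-1}=f''/h^j$ with $f',f''\in\cO(V)$. The degrees of $f'$ and $f''$ are upper semicontinuous, and their sum is $2jd$.

Fix a nowhere vanishing form $\theta=\varphi\,dx_1\wedge\dots\wedge dx_n$ on $\{h\neq0\}$. The \emph{dimension} of an irreducible cylinder $M$ is
\[
\dim M=\dim M_N-n(N+1)d-\deg_M\varphi .
\]
It does not depend on $N$, and it is additive under factorization. Differences of dimensions are codimensions in the usual sense. We use the same terminology in $\Aff^r\times\cZ_d$.

\begin{lemma}\label{lem:dim}
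Let $v$ be a divisorial valuation with a center on $V$ and $d=v(h)>0$. The closure of $\eta_v$ in $\cZ_d$ is a cylinder of dimension $-A_\theta(v)$.
\end{lemma}

\begin{proof}
Let $v'$ be the restriction of $v$ to $k(x)$. On suitable models, near the generic point of the divisor defining $v$, the map $x\colon V\to\Aff^n$ is \'etale locally given by raising one coordinate to a power. Hence $x(\eta_v)=\eta_{v'}$ by (N1). Moreover $A_{dx}(v')=A_\theta(v)-v(\varphi)$.

By (N2), for large $N$, the coefficients of $\xi$ at $\eta_v$ are algebraically independent over the field $k(\bar x)$ generated by the coefficients of $\bar x$. This field has transcendence degree $n(N+1)d-A_{dx}(v')$.

The series $y_j(t)$ are algebraic over $\kappa(\eta_{v'})(\!(t)\!)$. By the Newton--Puiseux theorem, their coefficients are algebraic over $\kappa(\eta_{v'})$. So for large $N$ the coefficients of $y$ modulo $t^{2d}$ are algebraic over $k(\bar x)$. The same is then true of all the coefficients of $\bar y$, because $Z_{d,N}$ is the product of $Z_{d,2}$ and an affine space whose coordinates come from $\bar x$. The lemma follows.
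\end{proof}

\subsection{}\label{ss:Zu}
Let $\bu=(u_1,\dots,u_r)$ be divisorial valuations with centers on $V$ and $u_i(h)>0$. Let $\cZ(\bu)$ be the closure of the set of discs with $r$ distinct roots whose arcs lie over $\eta_{u_1},\dots,\eta_{u_r}$. By factorization and lemma \ref{lem:dim}, it is an irreducible cylinder, invariant under translations, and
\begin{equation}\label{eq:dimZ}
\dim\cZ(\bu)=\sum_{i=1}^r\bigl(1-A_\theta(u_i)\bigr).
\end{equation}
Continuity of the factorization map gives the following \emph{concatenation rule}. If the arcs of a disc lie in $\cZ(\bu_1),\dots,\cZ(\bu_j)$ respectively, then the disc lies in $\cZ(\bu_1,\dots,\bu_j)$.

\begin{lemma}\label{lem:split}
Let $Y\to V$ be birational with $Y$ smooth, and let $\alpha$ be an arc on $Y$ with $0<\ord_\alpha h<\infty$. Then the image of $\alpha$ lies in $\cZ(\bu)$ for some family $\bu$ of components of $\dv_Y(h)$.
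\end{lemma}

\begin{proof}
Choose local coordinates at $\alpha(0)$ and a reduced local equation $h_1$ of $\dv_Y(h)$. The series $h_1(\alpha(t)+z)\in K\db{z_1,\dots,z_n,t}$ is reduced, since it is obtained from $h_1$ by an automorphism. So its Weierstrass polynomial in $t$ has a nonzero discriminant. Choose a formal curve $z(s)$ through the origin on which this discriminant is not identically zero.

The generic disc of the wedge $\alpha(t)+z(s)$ meets the reduced divisor transversally. By (N1), each of its arcs lies in $\mds_E$ for a component $E$, and has the same order along $h$ as $\eta_E$. So it lies in $\cZ(E)$. We conclude by concatenation.
\end{proof}

\begin{lemma}\label{lem:order}
Let $v,w$ be divisorial valuations with centers on $V$, with $w(h)>0$.
\begin{enumerate}
\item[(i)] If $\eta_v\in\cZ(w,\bu)$ for some $\bu$, then $\mds_v\subset\mds_w$.
\item[(ii)] Let $Y\to V$ be a resolution. If $\mds_v\subset\mds_w$, then $\eta_v\in\cZ(w,\bu)$ for some possibly empty family $\bu$ of components of $\dv_Y(h)$.
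\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a wedge with special arc $\eta_v$ whose generic disc is the generic point of $\cZ(w,\bu)$. After a ramified base change, the root carrying $\eta_w$ is a series $a(s)\in sK\db s$. Translating $t$ by $a(s)$ gives a specialization from $\eta_w$ to $\eta_v$ in $\arc(V)$.

For (ii), let $z\in\arc(V)$ satisfy $0<\ord_zh<\infty$. Let $C(z)\subset\bigsqcup_d\cZ_d$ be the closure of the set of discs whose arc at $t=0$ lies over $z$. By factorization, $z'\in C(z)$ implies $C(z')\subset C(z)$. If a $K\db s$-point of $\arc(V)$ has generic point $z$ and special point $z'$, then $z'\in C(z)$ by \S\ref{ss:props}(d). So (N3) gives $\eta_v\in C(\eta_w)$.

By lemma \ref{lem:split} and concatenation, the discs of degree $v(h)$ having $\eta_w$ at $t=0$ lie in a finite union of the required sets $\cZ(w,\bu)$. This union is closed, so it contains $\eta_v$.
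\end{proof}

\section{Technical machinery for the comparison theorem}\label{sec:algebra}

\subsection{}\label{ss:M}
Let $(V,g,\theta)$ be a log Calabi--Yau model. Fix an admissible $h$ divisible by $g$. Let $\cD$ be the set of components of $\dv_U(h)$; they satisfy $A_\theta=1$. The letter $\bD$ denotes a finite multiset of elements of $\cD$. A \emph{boundary valuation} is a divisorial valuation $u$ with a center on $V$ and $u(g)>0$.

Let $\bu=(u_1,\dots,u_r)$ be boundary valuations. We define
\[
M(\bu;\bD)\subset\Aff^r\times\cZ_d
\]
as the closure of the set of pairs $(a,\zeta)$ such that $\zeta$ is a disc as in the definition of $\cZ(\bu,\bD)$ and $a_i$ is the root carrying $\eta_{u_i}$. It is an irreducible cylinder. It is finite and surjective over $\cZ(\bu,\bD)$, since the $a_i$ are roots of $q$. By \eqref{eq:dimZ},
\begin{equation}\label{eq:dimM}
\dim M(\bu;\bD)=r-\sum_iA_\theta(u_i)\le r .
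\end{equation}
For $r=1$, translation identifies $M(u;\bD)$ with the product of $\Aff^1$ and its fiber over $0$. This fiber is integral, of dimension $-A_\theta(u)$.

Factorization describes these sets locally. Let $(a,\zeta)$ be a point of $M(\bu;\bD)$, and split $\zeta$ into its arcs $\zeta_j$. Let $\bu_j$ consist of the valuations marked at the $j$-th root. Near $(\zeta_j)_j$, the inverse image of $M(\bu;\bD)$ under the \'etale factorization map is
\begin{equation}\label{eq:local}
\bigcup_{\bD=\sum\bD_j}\ \prod_jM(\bu_j;\bD_j).
\end{equation}

\begin{lemma}\label{lem:fibers}
At every point $(a,\zeta)$ of $M(\bu;\bD)$, the divisor of $g$ on $\zeta$ is $\sum u_i(g)[a_i]$. Fix a partition of $\{1,\dots,r\}$ into $r'$ blocks. The points of $M(\bu;\bD)$ at which $a_i=a_j$ exactly when $i$ and $j$ are in the same block lie in a finite union of sets $M(\bu';\bD')$, where $\bu'$ consists of $r'$ boundary valuations and $\Aff^{r'}$ is embedded diagonally in $\Aff^r$.
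\end{lemma}

\begin{proof}
Divisibility of $g(\alpha)$ by $\prod(t-a_i)^{u_i(g)}$ is a closed condition, and the degree of $g$ is locally constant. This proves the first assertion.

Fix a log resolution of $(V,h)$. By (N1), the arc at a marked root lies in the closure of $\eta_{u'}$, where $u'$ is the monomial valuation with the same contact orders. Since $u'(h)$ is bounded, there are finitely many possibilities for $u'$. The other arcs lie in $U$, and lemma \ref{lem:split} applies to them with $Y=U$. We conclude by concatenation.
\end{proof}

\subsection{}\label{ss:c}
Let $v\in\Lambda^*$ and $\bw\in(\Lambda^*)^r$. The set $M=M(\bw;\bD)$ has dimension $r$. By lemma \ref{lem:fibers}, its fiber over $a=0$ has dimension at most $0$, which is the dimension of the closure of $\eta_v$. So if $(0,\eta_v)\in M$, the coordinates $a_1,\dots,a_r$ are a system of parameters at this point. We then set
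\[
c(v;\bw;\bD)=e\bigl(a_1,\dots,a_r;\cO_{M,(0,\eta_v)}\bigr),
\]
and we set $c(v;\bw;\bD)=0$ otherwise. Thus $c(v;\bw;\bD)>0$ if and only if $\eta_v\in\cZ(\bw,\bD)$.

In that case $v(g)=\sum w_i(g)$, and the size of $\bD$ is at most $v(h)$. So for given $\bw$ only finitely many pairs $(v,\bD)$ contribute. Put
\[
c(v;\bw)=\sum_{\bD}c(v;\bw;\bD).
\]
This number is symmetric in $\bw$. For $r=1$ it equals $1$ if $v=w_1$, and $0$ otherwise.

\begin{remark}\label{rem:intrinsic}
By \S\ref{ss:props}(a), $c(v;\bw)$ can be read in the formal neighborhood of $\eta_v$. Consider the $r$-dimensional primes $\mathfrak p$ of $\wh\cO_v\db{a_1,\dots,a_r}$ with the following property: at $\mathfrak p$, the $a_i$ are distinct, and the universal deformation has the arc $\eta_{w_i}$ at $t=a_i$ and stays in $U$ elsewhere. By lemma \ref{lem:split} and concatenation, these primes are exactly the formal branches of the sets $M(\bw;\bD)$. Hence
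\[
c(v;\bw)=\sum_{\mathfrak p}e\bigl(a_1,\dots,a_r;\wh\cO_v\db{a_1,\dots,a_r}/\mathfrak p\bigr).
\]
In particular $c(v;\bw)$ does not depend on $h$.
\end{remark}

\begin{proposition}\label{prop:assoc}
For $r\ge3$ one has
\begin{equation}\label{eq:assoc}
c(v;\bw;\bD)=\sum_{u\in\Lambda^*}\ \sum_{\bD'+\bD''=\bD}c(u;w_1,w_2;\bD'')\;c(v;u,w_3,\dots,w_r;\bD').
\end{equation}
Consequently, the rule $[w_1][w_2]=\sum_vc(v;w_1,w_2)[v]$, with $[0]$ as unit, makes the free group with basis $\Lambda$ a commutative and associative ring $\cA(V)$. The coefficient of $[v]$ in $[w_1]\cdots[w_r]$ is $c(v;\bw)$.
\end{proposition}

\begin{proof}
We compute the divisor of $a_1-a_2$ on $M=M(\bw;\bD)$. Its components have dimension $r-1$. By lemma \ref{lem:fibers} and \eqref{eq:dimM}, each of them is a set $M(u,u_3,\dots,u_r;\bD')$ with $u,u_i\in\Lambda^*$.

Apply \eqref{eq:local} at the generic point of such a component. A factor $M(w_i;\bD_i)$ with $i\ge3$ contains $M(u_i;\emptyset)$, and both are irreducible of dimension $1$. So $u_i=w_i$ and $\bD_i=\emptyset$. In the same way, a factor at an unmarked root carrying $D$ contains $\cZ(D)$, and both have dimension $0$; so it equals $\cZ(D)$.

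Thus exactly one product in \eqref{eq:local} passes through our point, and its remaining factor is $M(w_1,w_2;\bD'')$ with $\bD''=\bD-\bD'$. The multiplicity of the component is therefore the order of $a_1-a_2$ on $M(w_1,w_2;\bD'')$ along $M(u;\emptyset)$.

This order equals $c(u;w_1,w_2;\bD'')$. Indeed, by translation invariance, $M(u;\emptyset)$ is the only component of $\{a_1=a_2\}$ through $(0,\eta_u)$, and $a_2$ has multiplicity $1$ on it; now use \eqref{eq:lech}. Conversely, \eqref{eq:local} shows that every pair $(u,\bD'')$ with $\bD''\subset\bD$ and $c(u;w_1,w_2;\bD'')\ne0$ gives a component.

Formula \eqref{eq:assoc} is now \eqref{eq:lech}, applied to the lists $(a_1-a_2)$ and $(a_2,\dots,a_r)$. The remaining assertions follow by induction on $r$ and by the symmetry of $c(v;\bw)$.
\end{proof}

\begin{thm}\label{thm:technical}
Let $(V,g,\theta)$ be a log Calabi--Yau model satisfying \textup{(R)}. Then theorems \ref{thm:nash} and \ref{thm:formal} hold with $\cA(V)$ in place of $\cM(U)$ and $[v]$ in place of $\vartheta_v$.
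\end{thm}

\begin{proof}
By (R), each component of $\dv_Y(h)$ either belongs to $\cD$, or is a component of $\dv_Y(g)$ and belongs to $\Lambda^*$.

We first treat theorem \ref{thm:nash}. If $\mds_v\subset\mds_w$, lemma \ref{lem:order}(ii) gives $\eta_v\in\cZ(w,E_1,\dots,E_m,\bD)$, where the $E_j$ are components of $\dv_Y(g)$. So $[v]$ occurs in $[w][E_1]\cdots[E_m]$. All structure constants are nonnegative, hence (i) implies (iii), and (iii) implies (ii). If (ii) holds, then either $u=0$ and $v=w$, or $\eta_v\in\cZ(w,u,\bD)$ for some $\bD$. So (ii) implies (i) by lemma \ref{lem:order}(i).

We turn to theorem \ref{thm:formal}. By lemma \ref{lem:split} and concatenation, every irreducible component of $\cZ_d$ has the form $\cZ(\bw,\bD)$ with $\bw\in(\Lambda^*)^r$. It has dimension $r$. By factorization, such a set is a component if and only if all the $\cZ(w_i)$ and all the $\cZ(D)$ with $D\in\bD$ are components.

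Each $\cZ(D)$ is a component. Indeed, $g$ has degree $0$ on any component containing it, so this component has $r=0$ and dimension $0$.

Next, $\cZ(w)$ is a component if and only if $w$ is indecomposable. If $[w]$ occurs in $[u][u']$ with $u,u'\in\Lambda^*$, then $\eta_w$ lies in some $\cZ(u,u',\bD)$. By translation invariance, this two-dimensional set contains $\cZ(w)$. Conversely, suppose that $\cZ(w)$ is strictly contained in a component. This component has dimension $r\ge2$, so $[w]$ occurs in a product of $r$ elements of $\Lambda^*$. Grouping all the factors but one shows that it occurs in a product of two.

The components through $\eta_v$ are therefore the $\cZ(\bw,\bD)$ with indecomposable $w_i$ and $c(v;\bw;\bD)>0$. By \S\ref{ss:props}(a), the components of $\Spec\wh\cO_v$ are their formal branches at $\eta_v$. These branches have type $\bw$. They have dimension $r$, since the local rings involved are essentially of finite type over a field. Each of them is dominated by a formal branch of $M(\bw;\bD)$ at $(0,\eta_v)$, which contributes at least $1$ to $c(v;\bw)$. This gives the bound on their number.
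\end{proof}

\section{A comparison theorem between formal neighborhoods and theta functions}\label{sec:comparison}

\subsection{}\label{ss:cone}
From now on we assume (T). The counts of \S\ref{ss:KY} involve valuations without a center on $V$, so we pass to a cone. Choose generators $f_1,\dots,f_m$ of $\cO(U)$ with $f_1,\dots,f_n$ algebraically independent, and put
\[
\wh V=\Spec k[x_0,x_1,\dots,x_m],\qquad x_j=x_0f_j .
\]
The triple $(\wh V,x_0,\theta\wedge dx_0/x_0)$ is a log Calabi--Yau model with open part $U\times\Gm$. Its set $\wh\Lambda^*$ consists of the monomial valuations $\wh w=(w,b)$ with
\[
w\in\Sk(U),\qquad b=\wh w(x_0)\ge1,\qquad b+w(f_j)\ge0\ \text{ for all }j.
\]
Every $w\in\Sk(U)$ appears for large $b$.

Choose $\kappa\ge1$ such that all the $g^\kappa f_j$ lie in $\cO(V)$. Let $\lambda$ be the coordinate on $\Gm$. Setting $x_0=\lambda g^\kappa$ defines a morphism
\[
\pi\colon V\times\Gm\to\wh V,
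\]
which is an isomorphism over $U\times\Gm$.

Choose a homogeneous admissible function $\wh h=x_0^{d_0}h_0$ on $\wh V$, divisible by $x_0$, with $h_0\in\cO(U)$ and with $x_0,\dots,x_n$ as the first group of coordinates. After replacing it by a multiple, we may assume that $U_0=\{h_0\ne0\}\subset U$ lies in $T$. We may also assume that $\pi^*\wh h=\lambda^{d_0}h$, with $h$ admissible on $V$ and divisible by $g$. The map $(f_1,\dots,f_n)$ is \'etale on $U_0$. For both models, $\cD$ is the set of components of $\dv_U(h_0)$.

Since $\Pic U_0=0$, the group $\Pic\overline U$ is the group of divisors $G$ supported outside $U_0$, modulo the divisors of the units of $U_0$. When $c(\wh v;\wh\bw;\bD)\ne0$, we define a class $\beta(v;\bw;\bD)\in\Hom(\Pic\overline U,\Z)$ by
\begin{equation}\label{eq:class}
G\longmapsto\sum_iw_i(G)+\sum_{D\in\bD}\ord_D(G)-v(G).
\end{equation}
This is well defined, because the degree of a unit is locally constant on $\cZ_d$. These classes are additive in \eqref{eq:assoc}.

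\subsection{}
Let $O$ be a discrete valuation ring containing $k$, with fraction field $L$, and let $\alpha\in U(L)$. A vector field along $\alpha$ is a $k$-derivation $\xi\colon\cO(U)\to L$. The point $\alpha$ extends to an $O$-point of $\overline U$. We call $\xi$ \emph{logarithmic} if it is a section of the pull-back of the logarithmic tangent bundle of $\overline U$. Inspection of local equations of the boundary shows that this holds in the following two cases.
\begin{itemize}
\item[(L1)] $\xi=\delta\circ\alpha^*$, where $\delta$ is a $k$-derivation of $O$ preserving the maximal ideal. We then write $\xi=\delta\alpha$.
\item[(L2)] $\alpha^*$ is injective, and $\ord\xi(f)\ge\ord\alpha^*f$ for every $f\in\cO(U)$.
\end{itemize}
Since $\theta$ has logarithmic poles, its value on $n$ logarithmic vector fields lies in $O$.

We call $\alpha\in U(K(\!(t)\!))$ \emph{framed} if there are $k$-derivations $\delta_1,\dots,\delta_n$ of $K$, acting on coefficients, such that $\theta(\delta_1\alpha,\dots,\delta_n\alpha)$ is a unit of $K\db t$. This property persists when $K$ is enlarged.

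\begin{lemma}\label{lem:rigid}
Let $\alpha$ be framed, and let $\phi\in U(K\db{s,t}[1/t])$ restrict to $\alpha$ at $s=0$. Let $f\in\cO(U)$. If $\alpha^*f=0$, then $\phi^*f=0$. Otherwise $\phi^*f\in t^{\ord_\alpha f}K\db{s,t}^\times$.
\end{lemma}

\begin{proof}
The derivations $\delta_j$ and $\partial_s$ of $K\db{s,t}$ preserve the ideal $(t)$. By (L1), applied to the localization at $(t)$, the value of $\theta$ on any $n$ of the fields $\delta_j\phi$ and $\partial_s\phi$ lies in $K\db{s,t}$. The value on $\delta_1\phi,\dots,\delta_n\phi$ is a unit, since it is one modulo $s$. By Cramer's rule,
\[
\partial_s\phi=\sum_j\mu_j\,\delta_j\phi,\qquad \mu_j\in K\db{s,t}.
\]
Write $\phi^*f=\sum_iF_i(t)s^i$. The displayed equation expresses $(i+1)F_{i+1}$ as a $K\db t$-linear combination of the $\delta_jF_{i'}$ with $i'\le i$. By induction, $\ord_tF_i\ge\ord_tF_0$ for every $i$. This proves both assertions.
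\end{proof}

\begin{corollary}\label{cor:rigid}
Let $\wh\alpha$ be an arc on $\wh V$ whose projection $\alpha\in U(K(\!(t)\!))$ is framed. If $(0,\wh\alpha)\in M(\wh u;\bD)$ with $\wh u=(u,b)\in\wh\Lambda^*$, then $\bD=\emptyset$ and $\ord_\alpha=u$.
\end{corollary}

\begin{proof}
Take a wedge from $\wh\alpha$ to the generic point of the fiber of $M(\wh u;\bD)$ over $0$. Along it, $x_0$ is $t^b$ times a unit, by lemma \ref{lem:fibers}. So its projection to $U$ satisfies the hypothesis of lemma \ref{lem:rigid}. Taking $f=h_0$ shows that the generic disc has no root other than $0$, so $\bD=\emptyset$. Taking arbitrary $f$ shows that $\ord_\alpha=u$.
\end{proof}

\begin{proposition}\label{prop:trace}
Let $r\ge2$, let $\wh w_i=(w_i,b_i)\in\wh\Lambda^*$, and put $b=\sum b_i$. For every class $\beta$,
\[
\sum_{\bD\,:\ \beta(0;\bw;\bD)=\beta}c\bigl((0,b);\wh\bw;\bD\bigr)=\nu(\bw;\beta).
\]
\end{proposition}

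\begin{proof}
Put $d=bd_0$. We compute the multiplicity on a transversal slice made of polynomial arcs.

\smallskip
\emph{Step 1: the slice.} Let $Q$ be the scheme of maps $\gamma\colon\Aff^1\to\wh V$ whose coordinates have degree at most $b$, and whose coefficient of $t^b$ is $(1,y)$ with $y\in U_0$. The polynomial $\wh h(\gamma)$ has degree $d$ and an invertible leading coefficient, so $\gamma$ defines a disc. For large $N$ this embeds $Q$ in $Z_{d,N}$.

The action $\gamma\mapsto\lambda^b\gamma(t/\lambda)$ contracts $Q$ onto $\{t^b(1,y)\}\cong U_0$. Let $\alpha_0$ be the generic point of this locus. Its projection to $U$ is the constant arc at the generic point, which is framed.

Let $\ell$ be the list of affine-linear equations on $Z_{d,N}$ which say that $\bar x_0,\dots,\bar x_n$ have degree at most $b$ and that $\bar x_0$ is monic of degree $b$. We claim that $Q=\{\ell=0\}$ near $\alpha_0$.

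It suffices to check this on deformations of $\alpha_0$ over a local ring $A$ with nilpotent maximal ideal. Lift an $A$-point of $\{\ell=0\}$ to an arc $\gamma$ by taking $\xi=0$. Then $\gamma_0$ is a Weierstrass polynomial of degree $b$, so $\gamma_0^{-1}\in t^{-b}A[t^{-1}]$. The point $\gamma/\gamma_0\in U_0(A(\!(t)\!))$ is constant modulo the maximal ideal, and its coordinates $f_1,\dots,f_n$ lie in $A[t^{-1}]$. These coordinates are \'etale, so $\gamma/\gamma_0\in U_0(A[t^{-1}])$. All the coordinates of $\gamma$ therefore lie in $A\db t\cap t^bA[t^{-1}]$, which proves the claim.

Let $S\subset Z_{d,N}$ be the closure of the image of $\eta_{(0,b)}$. Near $\alpha_0$, it consists of the jets $t^b\gamma'$, where $\gamma'$ is a jet in $\{\wh h\ne0\}$. So $S$ is smooth there, and the coefficients of the $\bar x_j/t^b$ are \'etale coordinates on it. In particular, $\ell$ is a regular system of parameters of $\cO_{S,\alpha_0}$.

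\smallskip
\emph{Step 2: the multiplicity as a count.} Fix $\bD$, and put $M=M(\wh\bw;\bD)$ and $c=c((0,b);\wh\bw;\bD)$. Let $Q_M$ be the inverse image of $M$ in $\Aff^r\times Q$, restricted to the generic point of $U_0$. The contracting action, extended by $a\mapsto\lambda a$, preserves $M$. So $Q_M$ is either empty or an affine cone over $k(U)$ with vertex $(0,\alpha_0)$. If it is empty, then $\{0\}\times S\not\subset M_N$ and $c=0$.

Suppose that it is not empty, and let $O$ be the local ring of $M_N$ at $(0,\alpha_0)$. Every component of $\{a=0\}$ in $M$ has dimension at least $0$. By lemma \ref{lem:fibers} and \eqref{eq:dimM}, it is the fiber over $0$ of some $M(\wh u;\bD')$ with $\wh u\in\wh\Lambda^*$ and $\wh u(x_0)=b$. By corollary \ref{cor:rigid}, the only such component through $\alpha_0$ is $S$. Hence $(a,\ell)$ is a system of parameters of $O$. Applying \eqref{eq:lech} in both orders gives
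\[
c=e(a,\ell;O)=\sum_{\mathfrak q}e(\ell;O_{\mathfrak q})\,e(a;O/\mathfrak q),
\]
where $\mathfrak q$ runs over the minimal primes of $(\ell)$.

By step 1, these primes are the components of $Q_M$. Each is an $r$-dimensional cone on which $a$ is a system of parameters. It is therefore finite over $\Aff^r_{k(U)}$, of degree $e(a;O/\mathfrak q)$. Thus $c$ is the number of points $\gamma$ of $Q_M$ above a geometric generic point $(a,y)$, each counted with weight $e(\ell;O_{\mathfrak q})$.

\smallskip
\emph{Step 3: the points are the curves.} Let $K$ be the algebraic closure of $k(a,y)$. Let $\delta_1,\dots,\delta_n$ be the derivations of $K$ over $k(a)$ dual to $f_1(y),\dots,f_n(y)$. Consider any morphism $F\colon\PP^1_K\setminus\{a_i\}\to U$ with $F(\infty)=y$. By (L1), the function $\theta(\delta_1F,\dots,\delta_nF)$ is regular on $\PP^1_K$. It is nonzero at $\infty$, so it is a nonzero constant. Hence the germs of $F$ at the $a_i$ are framed.

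A point $\gamma$ as in step 2 has $\gamma_0=\prod(t-a_i)^{b_i}$ by lemma \ref{lem:fibers}. So $F=\gamma/\gamma_0$ is such a morphism. By \eqref{eq:local} and corollary \ref{cor:rigid}, its germ at $a_i$ has valuation $w_i$, and no element of $\bD$ is attached to $a_i$. At the other roots, the number of copies of $D$ attached is the contact order of $F$ with $D$, because contact orders add up along a wedge in $U$. Thus $F$ has contact $w_i$ at $a_i$, the multiset $\bD$ is determined by $F$, and the class of $F$ is given by \eqref{eq:class} with $v=0$.

Conversely, let $F$ have contact $w_i$ at each $a_i$. If $w_i=m_i\ord_E$, the framing condition says that the leading coefficient of an equation of $E$ and the coordinates of the point $F(a_i)\in E$ are algebraically independent. If $w_i=0$, it says that $F(a_i)$ is the generic point of $U$. In both cases the germ has valuation $w_i$.

It follows that $\gamma=\prod(t-a_i)^{b_i}\cdot(1,F)$ is a point of $Q$. By (N1), its arc at $a_i$ lies in the closure of $\eta_{\wh w_i}$. By lemma \ref{lem:split} and concatenation, $(a,\gamma)$ lies in $M(\wh\bw;\bD)$ for some $\bD$. So, as $\bD$ varies, the points of step 2 correspond bijectively to the curves of \S\ref{ss:KY}, and the classes match.

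\smallskip
\emph{Step 4: the weights are $1$.} Take a tangent vector at $\gamma$ to the fiber of $Q_M$ over $(a,y)$. It does not move $\gamma_0$. So it amounts to a vector field $\xi$ along $F$ which vanishes at $\infty$.

By step 3, the local factor of $M$ at $a_i$ in \eqref{eq:local} is $M(\wh w_i;\emptyset)$. This is the product of $\Aff^1$ and the reduced closure of $\eta_{\wh w_i}$. For every $f\in\cO(U)$, the coefficients of $f$ of order less than $w_i(f)$ vanish identically on that closure. Hence $\xi$ satisfies (L2) at $a_i$.

Now replace one of the $\delta_jF$ by $\xi$ in $\theta(\delta_1F,\dots,\delta_nF)$. The result is regular on $\PP^1_K$ and vanishes at $\infty$, so it is zero. Since this holds for every $j$, we get $\xi=0$. The fiber is therefore reduced at $\gamma$. So $\ell$ generates the maximal ideal of $O_{\mathfrak q}$, and $e(\ell;O_{\mathfrak q})=1$.
\end{proof}

We can now state the main result of the article.

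\begin{thm}\label{thm:comparison}
Let $(V,g,\theta)$ satisfy \textup{(T)}. The map $[v]\mapsto\vartheta_v$ is a ring isomorphism from $\cA(V)$ onto the span of the $\vartheta_v$, $v\in\Lambda$, in $\cM(U)$. In other words, for $w_1,\dots,w_r\in\Lambda^*$ one has
\[
\vartheta_{w_1}\cdots\vartheta_{w_r}=\sum_{v\in\Lambda^*}c(v;\bw)\,\vartheta_v,
\]
where $c(v;\bw)$ is the multiplicity in the formal neighborhood of $\eta_v$ described in remark \ref{rem:intrinsic}.
\end{thm}

\begin{proof}
It is enough to treat $r=2$. We first work on $\wh V$. Let $R'$ be the group ring of $\Hom(\Pic\overline U,\Z)$, and extend the scalars in theorem \ref{thm:KY} to $R'$. The pairing remains nondegenerate, since $R'$ is free over a localization of $R$. For $\wh w_1,\wh w_2\in\wh\Lambda^*$ put
\[
P=\sum_{v,\bD}c\bigl((v,b_1+b_2);\wh w_1,\wh w_2;\bD\bigr)\,z^{\beta(v;w_1,w_2;\bD)}\,\vartheta_v .
\]
Let $w_3\in\Sk(U)$, and choose $b_3$ with $\wh w_3=(w_3,b_3)\in\wh\Lambda^*$. By proposition \ref{prop:trace} for two valuations, followed by \eqref{eq:assoc}, the coefficient of $\vartheta_0$ in $P\vartheta_{w_3}$ is
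\[
\sum_{\bD}c\bigl((0,b_1+b_2+b_3);\wh w_1,\wh w_2,\wh w_3;\bD\bigr)\,z^{\beta(0;w_1,w_2,w_3;\bD)} .
\]
By proposition \ref{prop:trace} for three valuations, this is the coefficient of $\vartheta_0$ in $\vartheta_{w_1}\vartheta_{w_2}\vartheta_{w_3}$. Nondegeneracy gives $P=\vartheta_{w_1}\vartheta_{w_2}$. Setting $z=1$, we find that the structure constants of $\cA(\wh V)$ are those of $\cM(U)$.

It remains to compare $V$ with $\wh V$. A disc on $V\times\Gm$ is a disc on $V$ together with a unit of $B$. So $\cZ_d(V\times\Gm)$ is open in $\cZ_d(V)\times\Aff^\N$, and the multiplicities for $V$ and for $V\times\Gm$ are the same.

The morphism $\pi$ induces a closed immersion $\cZ_d(V\times\Gm)\to\cZ_d(\wh V)$. Indeed, $\cO(V\times\Gm)$ is generated over $\cO(\wh V)$ by finitely many fractions $f/\wh h^{\,j}$. A disc lifts if and only if each $f(\alpha)$ is divisible by $q^j$, which is a closed condition, and the lift is unique.

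For $w\in\Lambda^*$, this immersion sends the generic arc of $w$ to that of $\wh w=(w,\kappa w(g))$. It therefore identifies $M(w_1,w_2;\bD)$, formed on $V\times\Gm$, with $M(\wh w_1,\wh w_2;\bD)$. In particular, every valuation occurring in $[\wh w_1][\wh w_2]$ has a center on $V\times\Gm$, so it is $\wh v$ for some $v\in\Lambda^*$. Moreover $c(\wh v;\wh w_1,\wh w_2)=c(v;w_1,w_2)$. This completes the proof.
\end{proof}

Theorems \ref{thm:nash} and \ref{thm:formal} follow by combining theorems \ref{thm:technical} and \ref{thm:comparison}. For smooth varieties they take a more precise form. We write $A_V$ for the usual log discrepancy.

\begin{corollary}\label{cor:smooth}
Let $(V,g,\theta)$ satisfy \textup{(T)}. Assume that $V$ is smooth and that $\theta$ has a pole along each component $D_1,\dots,D_j$ of $\{g=0\}$. Put $W=\vartheta_{D_1}+\dots+\vartheta_{D_j}$. For $v,w\in\Lambda^*$, one has $\mds_v\subset\mds_w$ if and only if $A_V(v)\ge A_V(w)$ and $\vartheta_v$ occurs in
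\[
\vartheta_w\,W^{A_V(v)-A_V(w)}.
\]
In that case $w$ and $v$ are joined by a chain of elements of $\Lambda^*$ with nested Nash sets, along which $A_V$ increases by $1$ at each step.
\end{corollary}

\begin{proof}
Take $Y=V$ in (R). For $u\in\Lambda^*$ one has $A_V(u)=u(\sum D_i)$. Contact orders with a Cartier divisor add up along a wedge. So $A_V(v)=A_V(w)+m$ whenever $\vartheta_v$ occurs in $\vartheta_wW^m$, and theorem \ref{thm:nash} gives the criterion. The chain is obtained by multiplying by $W$ one factor at a time.
\end{proof}

\subsection{}\label{ss:grass}
Let $V$ be the space of $m\times l$ matrices $(x_{ij})$, which is the big cell of the Grassmannian $G(m,m+l)$. Let $\Delta_{ij}$ be the largest minor with consecutive rows and columns whose lower right corner is $(i,j)$. The $\Delta_{ij}$ are irreducible, and they are coordinates on an open torus $T\subset V$.

Their Jacobian matrix is triangular, with diagonal entries $\Delta_{i-1,j-1}$, read as $1$ on the first row and column. Hence
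\[
\theta=\bigwedge_{i,j}\frac{d\Delta_{ij}}{\Delta_{ij}}=\pm\frac1g\bigwedge_{i,j}dx_{ij},
\qquad g=\prod_{i=m\text{ or }j=l}\Delta_{ij}.
\]
So corollary \ref{cor:smooth} applies, and $U$ is the open positroid variety.

Up to a symmetry of the matrix, the Schubert valuations of \cite{DN} are monomial on $T$; this is their parametrization by planar networks. Corollary \ref{cor:smooth} thus determines all the inclusions between their Nash sets, in terms of multiplication by the potential $W$.

\subsection{}
We close with the case $m=l=2$, where the structure constants can be seen directly on arcs. Here $g=x_{12}x_{21}\Delta$, with $\Delta$ the determinant. Write
\[
v=(v_1,v_2,v_3,v_4)=\bigl(v(x_{11}),v(x_{12}),v(x_{21}),v(\Delta)\bigr),\qquad \epsilon(v)=v_4-v_2-v_3,
\]
and let $e_1,\dots,e_4$ be the standard basis of $\Z^4$. The set $\Lambda$ is defined by $v_2,v_3\ge0$ and $0\le v_1\le\min(v_4,v_2+v_3)$.

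Let $w,w'\in\Lambda^*$. Put $\rho=\min(|\epsilon(w)|,|\epsilon(w')|)$ if $\epsilon(w)$ and $\epsilon(w')$ have opposite signs, and $\rho=0$ otherwise. Consider a general deformation carrying $w$ at $a_1$ and $w'$ at $a_2$. The series
\[
x_{11}x_{22}=\Delta+x_{12}x_{21}
\]
has $\rho$ simple zeros near the origin, besides those prescribed at $a_1$ and $a_2$. Each of them may be assigned to $x_{11}$ or to $x_{22}$. This gives
\[
\vartheta_w\vartheta_{w'}=\sum_{j=0}^{\rho}\binom{\rho}{j}\vartheta_{w+w'+je_1}.
\]
This is the multiplication rule of the functions $\vartheta_v=z^v(1+z_1)^{\max(0,\epsilon(v))}$, the theta functions of a scattering diagram with a single wall.

The potential is $W=\vartheta_{e_2}+\vartheta_{e_3}+\vartheta_{e_4}$. By corollary \ref{cor:smooth}, the inclusions $\mds_v\subset\mds_w$ are generated by the following moves from $w$ to $v$:
\begin{itemize}
\item add $e_2$, $e_3$ or $e_4$;
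\item add $e_1+e_2$ or $e_1+e_3$, if $\epsilon(w)>0$;
\item add $e_1+e_4$, if $\epsilon(w)<0$.
\end{itemize}

\end{document}
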